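\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rhc}{Reverse Hypercontractive Inequality}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bn}{\{-1,1\}^n}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Ecorr}{\E_{\substack{(\bx,\by)\\ \rho\text{-corr'd}}}}

\begin{document}

\title{Reverse hypercontractivity with entanglement,\\ and the depolarizing semigroup}
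\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two-function reverse hypercontractive inequality survives entanglement, and we find its exact exponent. Suppose two players share an arbitrary quantum state, and each accepts or rejects after seeing an $n$-bit string. If they both accept with probability~$p$ on independent strings, then they both accept with probability at least $p^{\max\{2,\,1/(1-|\rho|)\}}$ on $\rho$-correlated strings. The exponent is optimal for every $\rho \neq 0$. This follows from an inequality in the Loewner order which holds for quantum inputs as well. As a consequence we obtain a reverse hypercontractive inequality ``across zero'' for tensor powers of the generalized depolarizing semigroup, at the optimal noise rate and with no dependence on the invariant state; the previously stated inequality of this kind was recently shown to be false. Finally, we give tight bounds for two entangled tasks: testing independence with small error, and coloring the noisy hypercube.
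\end{abstract}

\section{Introduction}

Reverse hypercontractivity says that noise spreads a nonnegative function out. Call $(\bx,\by) \in \bn \times \bn$ \emph{$\rho$-correlated} if the pairs $(\bx_i,\by_i)$ are independent, have uniform marginals, and satisfy $\E[\bx_i\by_i] = \rho$. Put $T_\rho f(x) = \E[f(\by) \mid \bx = x]$ and $\|f\|_p = \E[f^p]^{1/p}$. The basic result is Borell's~\cite{Bor82}.

\begin{rhc}
\emph{If $f > 0$, $\;r \leq p < 1$, and $\rho^2 \leq \frac{1-p}{1-r}$, then $\|T_\rho f\|_r \geq \|f\|_p$.}
\end{rhc}

The case $r < 0 < p$, in which the exponents lie on opposite sides of zero, is especially useful. Mossel, O'Donnell, Regev, Steif, and Sudakov combined it with the reverse H\"older inequality to get a statement about two functions.

\begin{theorem}[\cite{MOR06}] \label{thm:classical}
If $f, g \geq 0$ and $0 < q \leq 1-|\rho|$, then $\E[f^q]\E[g^q] \leq \E[f(\bx)g(\by)]^q$ for $\rho$-correlated $(\bx,\by)$.
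\end{theorem}

Here is an operational reading. Alice sees~$x$, Bob sees~$y$, and each accepts or rejects without communicating. Let $p(s)$ be the probability that both accept when their strings are $s$-correlated. Theorem~\ref{thm:classical} and Bonami's forward inequality~\cite{Bon70} give, respectively,
\begin{equation} \label{eqn:classical}
    p(\rho) \geq p(0)^{1/(1-|\rho|)} \qquad\text{and}\qquad p(\rho) \leq p(0)^{1/(1+|\rho|)}.
\end{equation}
By Jensen's inequality both bounds remain true when the players share randomness. Their value is that they do not depend on~$n$. See~\cite{MOS13} for extensions to general product spaces and for applications.

\subsection{Reverse hypercontractivity in the quantum setting} \label{sec:questions}

This paper is about two quantum versions of Theorem~\ref{thm:classical}. As far as we know both were open, although we have not seen either stated as a formal conjecture.

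\paragraph{Entangled players.} An \emph{entangled strategy} consists of a bipartite state~$\xi$, of any finite dimension, and matrices $0 \preceq F(x), G(y) \preceq I$. Both players accept with probability $\Tr[\xi\,(F(x) \otimes G(y))]$. Is $p(\rho)$ still at least a fixed power of $p(0)$?

There are two reasons for doubt. First, the forward inequality in~\eqref{eqn:classical} is false for entangled players; this is the source of the large Bell violation of Buhrman, Regev, Scarpa, and de~Wolf~\cite{BRSW12}. Second, the usual way to control entangled strategies is to use only that the acceptance probabilities are inner products of short vectors, i.e., that they have bounded $\gamma_2$ norm~\cite{LS09}. That information is not enough here. For $0 \leq \rho < 1$ consider the unit vectors
\begin{equation} \label{eqn:vectors}
    v_x = \tfrac{1}{\sqrt{1+\rho}}\bigl(\sqrt{\rho},\ \tfrac{1}{\sqrt n}x\bigr), \qquad
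    w_y = \tfrac{1}{\sqrt{1+\rho}}\bigl(\sqrt{\rho},\ -\tfrac{1}{\sqrt n}y\bigr)
\end{equation}
in $\mathbb{R}^{n+1}$, which are familiar from protocols for promise equality problems~\cite{GQZ17,BBL15}. Since $\frac1n\la \bx,\by\ra$ has mean $s$ and variance $(1-s^2)/n$ for $s$-correlated strings,
\begin{equation} \label{eqn:dip}
    \E_{\substack{(\bx,\by)\\ s\text{-corr'd}}}\bigl[\la v_{\bx}, w_{\by}\ra^2\bigr] = \frac{(s-\rho)^2 + (1-s^2)/n}{(1+\rho)^2}.
\end{equation}
The numbers $\la v_x,w_y\ra^2 = \la v_x \otimes v_x, w_y \otimes w_y\ra$ lie in $[0,1]$ and are inner products of unit vectors. Yet for $\rho > 0$ their average is a constant at $s = 0$ and tends to~$0$ at $s = \rho$.

Forward inequalities with matrix values or with a reference system were studied by Ben-Aroya, Regev, and de~Wolf~\cite{BRW08} and by Beigi and King~\cite{BK16}. In the reverse direction, Sreekumar, Hirche, Cheng, and Berta~\cite{SHCB24} bound the acceptance probabilities of local quantum tests using a blowing-up lemma, with a loss that grows with~$n$. We know of no earlier lower bound on $p(\rho)$ in terms of $p(0)$ alone.

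\paragraph{The depolarizing semigroup.} Let $\sigma$ be a positive definite state on $\C^d$, and put $\Sigma = \sigma^{\otimes n}$. The quantum analogue of $T_\rho$ is $\Phi_\rho^{\otimes n}$, where
\[
    \Phi_\rho(X) = \rho X + (1-\rho)\Tr[\sigma X]\, I.
\]
The analogue of $\E[fg]$ is the KMS inner product $\Tr[\Sigma^{1/2}F\Sigma^{1/2}G]$. Quantum reverse hypercontractivity was introduced by Cubitt, Kastoryano, Montanaro, and Temme~\cite{CKMT15}. Beigi, Datta, and Rouz\'e~\cite{BDR20} proved it for $\Phi_\rho^{\otimes n}$ with the weighted norms $\|F\|_{p,\Sigma} = (\Tr[(\Sigma^{1/2p}F\Sigma^{1/2p})^p])^{1/p}$, at a noise rate independent of $\sigma$ and~$n$.

Their statement also includes exponents on opposite sides of zero, but Wu~\cite[Remark~5.4]{Wu26} recently showed that this part is false. Wu's example applies directly to~$\Phi_\rho$. Take $n=1$, $\sigma = \mathrm{diag}(a,b)$, $F = I + \epsilon X$, and $G = I - \epsilon X$, where $X = \left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then
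\[
    \Tr[\sigma^{1/2}F\sigma^{1/2}\Phi_\rho(G)] = 1 - 2\rho\sqrt{ab}\,\epsilon^2, \qquad
    \|F\|_{1/2,\sigma}\|G\|_{1/2,\sigma} = 1 - 2ab\,\epsilon^2 + O(\epsilon^4).
\]
So the analogue of Theorem~\ref{thm:classical} for these norms requires $\rho \leq \sqrt{ab}$, which can be arbitrarily small. Is there any two-function inequality for $\Phi_\rho^{\otimes n}$ that is independent of $\sigma$ and~$n$?

\subsection{Our results}

We answer both questions affirmatively, with optimal constants. The two answers come from a single inequality, Theorem~\ref{thm:main}, in which the players hold $n$ noisy copies of an arbitrary bipartite state together with arbitrary additional entanglement.

\paragraph{The inequality for entangled players.} For $-1 < \rho < 1$ define
\[
    C(\rho) = \max\Bigl\{2,\ \frac{1}{1-|\rho|}\Bigr\}.
\]

\begin{theorem} \label{thm:players}
Every entangled strategy satisfies $p(\rho) \geq p(0)^{C(\rho)}$. If $\rho \neq 0$, then no bound $p(\rho) \geq c \cdot p(0)^{C}$ with constants $c > 0$ and $C < C(\rho)$ holds for all~$n$ and all entangled strategies.
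\end{theorem}

Thus entanglement has no effect on the classical exponent when $|\rho| \geq 1/2$, and it raises the exponent to exactly~$2$ when $0 < |\rho| < 1/2$. The state can be removed from the statement altogether, and the matrices need not be bounded by~$I$:

\begin{theorem} \label{thm:loewner}
Let $F$ and $G$ be functions on $\bn$ whose values are positive semidefinite matrices, let $-1 < \rho < 1$, and let $0 < q \leq \min\{\frac12, 1-|\rho|\}$. Then
\[
    \E[F^q] \otimes \E[G^q] \ \preceq\ \Bigl(\Ecorr[F(\bx) \otimes G(\by)]\Bigr)^q.
\]
For $\rho \neq 0$ the inequality is false for every larger~$q$.
\end{theorem}

We do not use a two-point inequality or a logarithmic Sobolev inequality. Instead we let the correlation be a complex number. In Section~\ref{sec:half} we use positivity of two $2 \times 2$ block matrices to show that $|p(s)| \leq p(\rho)^{1/2}$ on the whole disc $|s - \rho| \leq 1-\rho$. When $0 \leq \rho \leq 1/2$ this disc contains~$0$ and we are done. For larger~$\rho$ we note that these discs are all tangent at $s=1$, so a M\"obius map turns their boundaries into parallel lines. In Section~\ref{sec:main} we interpolate between two of the lines, and this gives exactly the classical exponent.

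\paragraph{The inequality for the depolarizing semigroup.} The remedy for Wu's example is to replace $\|F\|_{q,\Sigma}$ by $\Tr[\Sigma F^q]^{1/q}$. There is also a one-function form. It uses the sandwiched R\'enyi divergence $\widetilde D_\alpha(\Sigma \| \eta) = \frac{1}{\alpha-1}\log\Tr[(\eta^{\frac{1-\alpha}{2\alpha}}\Sigma\,\eta^{\frac{1-\alpha}{2\alpha}})^\alpha]$ in place of a norm with negative exponent.

\begin{theorem} \label{thm:depolarizing}
Let $F, G$ be nonzero positive semidefinite matrices on $(\C^d)^{\otimes n}$. If $0 < q \leq \frac12$ and $0 \leq \rho \leq 1-q$, then
\begin{equation} \label{eqn:kms}
    \Tr\bigl[\Sigma^{1/2}F\,\Sigma^{1/2}\,\Phi_\rho^{\otimes n}(G)\bigr] \geq \Tr[\Sigma F^q]^{1/q}\,\Tr[\Sigma G^q]^{1/q}.
\end{equation}
If $\frac12 \leq \rho < 1$, then
\begin{equation} \label{eqn:renyi}
    \widetilde D_{1/\rho}\bigl(\Sigma \,\big\|\, \Sigma^{1/2}\,\Phi_\rho^{\otimes n}(G)\,\Sigma^{1/2}\bigr) \leq -\frac{1}{1-\rho}\log\Tr[\Sigma G^{1-\rho}].
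\end{equation}
\end{theorem}

For $\sigma = I/2$ and diagonal $F, G$, inequality~\eqref{eqn:kms} is Theorem~\ref{thm:classical}, so the range of~$\rho$ cannot be enlarged. In the same case~\eqref{eqn:renyi} reads $\|T_\rho g\|_{1-1/\rho} \geq \|g\|_{1-\rho}$, which is Borell's inequality across zero at the critical noise rate.

\subsubsection{Applications to communication and coloring}

Our first application is a distributional form of the Gap-Hamming problem. The players must distinguish independent strings from $\rho$-correlated ones, and must almost never accept the latter. By~\eqref{eqn:dip}, for large~$n$ a bound on the $\gamma_2$ norm of the acceptance probabilities says nothing about how the cost grows as the error decreases.

\begin{theorem} \label{thm:communication}
Let $0 < \rho < 1$. Suppose that an interactive protocol with shared entanglement and $c$ bits of communication accepts independent strings with probability at least~$a$, and accepts $\rho$-correlated strings with probability at most~$\delta$. Then
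\[
    \delta \geq a^{C(\rho)}\, 2^{-(C(\rho)-1)c}.
\]
For $c$ qubits of communication the same holds with $2c$ in place of~$c$. If $\rho \leq \frac12$, $a = \rho^2/4$, and $n \geq 1/\delta$, then the least possible number of bits is $\log_2(1/\delta) \pm O_\rho(1)$.
\end{theorem}

Our second application is to the game in which each player assigns one of $K$ colors to his or her string. They should agree on equal strings and disagree on negatively correlated ones.

\begin{theorem} \label{thm:coloring}
Let $\frac12 \leq \rho < 1$. Suppose that entangled players output the same color with probability~$\kappa$ when given the same uniformly random string. Then on $(-\rho)$-correlated strings they output the same color with probability at least $\kappa^{2/(1-\rho)}K^{-(1+\rho)/(1-\rho)}$. For large~$n$, a classical coloring (with $\kappa = 1$) achieves $K^{-(1+\rho)/(1-\rho)+o(1)}$ as $K \to \infty$.
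\end{theorem}

\section{Preliminaries} \label{sec:prelim}

\paragraph{Sources and correlations.} All Hilbert spaces are finite-dimensional, and a \emph{state} is a density matrix. A \emph{source} is a state $\omega$ on $A \otimes B$; its marginals are $\omega_A$ and~$\omega_B$. For $s \in \C$ put
\[
    \omega_s = s\,\omega + (1-s)\,\omega_A \otimes \omega_B.
\]
This is a state for $0 \leq s \leq 1$. Let $A'$ and $B'$ be auxiliary spaces. For operators $f$ on $A^{\otimes n} \otimes A'$ and $g$ on $B^{\otimes n} \otimes B'$, and a state $\xi$ on $A' \otimes B'$, define
\[
    \Gamma_s(f,g) = \Tr_{(A \otimes B)^{\otimes n}}\bigl[(\omega_s^{\otimes n} \otimes I)(f \otimes g)\bigr], \qquad
    \la f, g\ra_s = \Tr[\xi\,\Gamma_s(f,g)].
\]
So $\Gamma_s(f,g)$ is an operator on $A' \otimes B'$. Both expressions are bilinear in $(f,g)$ and polynomial in~$s$. We write $\E[g] = \Tr_{B^{\otimes n}}[(\omega_B^{\otimes n} \otimes I)g]$, an operator on~$B'$, and we define $\E[f]$ likewise. Then $\Gamma_0(f,g) = \E[f] \otimes \E[g]$.

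The \emph{cube source} is the diagonal state describing two equal uniformly random bits. For this source, $\omega_s$ describes $s$-correlated bits for every $-1 \leq s \leq 1$. We identify a matrix-valued function~$F$ on $\bn$ with the operator $\sum_x |x\ra\la x| \otimes F(x)$. Then $\Gamma_s(F,G) = \E[F(\bx) \otimes G(\by)]$ for $s$-correlated $(\bx,\by)$, and for an entangled strategy $\la F,G\ra_s = p(s)$.

\paragraph{The noise operator.} For $i \in [n]$, let $\calE_i g$ be obtained from $g$ by taking the partial expectation with respect to $\omega_B$ on the $i$th copy of~$B$ and putting the identity in its place. The $\calE_i$ are commuting idempotents which preserve adjoints, and $\E[\calE_i g] = \E[g]$. If $h$ acts as the identity on the $i$th copy, then $\calE_i(hg) = h\,\calE_i(g)$ and $\calE_i(gh) = \calE_i(g)\,h$. For $u \in \C$ put
\[
    T_u = \prod_{i=1}^n \bigl(u\cdot\mathrm{id} + (1-u)\calE_i\bigr).
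\]
For operators $a$ on $A$ and $b$ on $B$ we have $\Tr[\omega_u(a \otimes b)] = \Tr[\omega\,(a \otimes (ub + (1-u)\Tr[\omega_B b]I))]$. By multilinearity,
\begin{equation} \label{eqn:move-noise}
    \Gamma_u(f,g) = \Gamma_1(f, T_u g).
\end{equation}

\paragraph{Simple facts and lemmas.} The first lemma is the usual Efron--Stein argument.

\begin{lemma} \label{lem:contraction}
Let $|u| \leq 1$ and $h = T_u g$. Then $\E[h^*h] \preceq \E[g^*g]$ and $\E[hh^*] \preceq \E[gg^*]$.
\end{lemma}
\begin{proof}
For $S \subseteq [n]$ let $g_S = \prod_{i \in S}(\mathrm{id} - \calE_i)\prod_{i \notin S}\calE_i\, g$. Then $g = \sum_S g_S$ and $h = \sum_S u^{|S|}g_S$. If $i \in S \setminus S'$, then $g_{S'}$ acts as the identity on the $i$th copy and $\calE_i g_S = 0$. Hence $\E[g_{S'}^*g_S] = 0$ and $\E[g_Sg_{S'}^*] = 0$. Taking adjoints, the same holds whenever $S \neq S'$. Therefore
\[
    \E[h^*h] = \sum_S |u|^{2|S|}\E[g_S^*g_S] \preceq \sum_S \E[g_S^*g_S] = \E[g^*g],
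\]
and likewise in the other order.
\end{proof}

The next lemma is the commuting case of the maximal property of the matrix geometric mean; see Ando~\cite{And79}.

\begin{lemma} \label{lem:mean}
Let $P, Q \succeq 0$ commute and let $Y$ be Hermitian. If $\left(\begin{smallmatrix}P&Y\\Y&Q\end{smallmatrix}\right) \succeq 0$, then $Y \preceq (PQ)^{1/2}$.
\end{lemma}
\begin{proof}
By adding $\epsilon I$ to $P$ and letting $\epsilon \to 0$, we may assume $P$ is invertible. Taking a Schur complement gives $YP^{-1}Y \preceq Q$. So $W = P^{-1/2}YP^{-1/2}$ satisfies $W^2 \preceq P^{-1}Q$. The square root is operator monotone, whence $W \preceq (W^2)^{1/2} \preceq (P^{-1}Q)^{1/2}$. Now multiply by $P^{1/2}$ on both sides.
\end{proof}

\begin{fact}[Hadamard's three-lines theorem] \label{fact:lines}
Let $h$ be bounded and holomorphic on the closed strip $c_0 \leq \Re z \leq c_1$, with $|h| \leq M_j$ on the line $\Re z = c_j$. Then $|h(z)| \leq M_0^{1-\theta}M_1^{\theta}$ when $\Re z = (1-\theta)c_0 + \theta c_1$ and $0 \leq \theta \leq 1$.
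\end{fact}

\begin{fact} \label{fact:gauss}
If $Z, Z'$ are standard Gaussians with correlation $r \in (-1,1]$, then $\Pr[Z \geq t,\ Z' \geq t] = \exp(-(1+o(1))\frac{t^2}{1+r})$ as $t \to \infty$.
\end{fact}

\section{The case $q = 1/2$} \label{sec:half}

We begin by showing that the independent case controls all correlations at once, at the cost of a square root. For positive operators and $u = 1$ this can be deduced from the concavity of $(F,G) \mapsto F^{1/2} \otimes G^{1/2}$, due to Lieb and Ando~\cite{Lie73,And79}. We need it for complex~$u$, and for operators that are only normal (meaning $f^*f = ff^*$).

\begin{lemma} \label{lem:CS}
Let $f$ and $g$ be normal and let $|u| \leq 1$. Then $|\la f,g\ra_u| \leq \la f^*f, g^*g\ra_0^{1/2}$.
\end{lemma}
\begin{proof}
Multiplying $f$ by a phase, we may assume that $\la f,g\ra_u$ is real and nonnegative. Let
\[
    \Lambda(Z) = \Tr_{(A \otimes B)^{\otimes n}}[(\omega^{\otimes n} \otimes I)Z],
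\]
which is a completely positive map. Put $a = f \otimes I$ and $b = I \otimes T_u g$. By~\eqref{eqn:move-noise}, the operator $X = \Gamma_u(f,g)$ equals $\Lambda(ab)$. Also put
\[
    P = \E[f^*f] \otimes I, \qquad Q = I \otimes \E[g^*g].
\]
Normality of $f$ gives $\Lambda(a^*a) = \Lambda(aa^*) = P$. Normality of $g$ and Lemma~\ref{lem:contraction} give $\Lambda(b^*b) \preceq Q$ and $\Lambda(bb^*) \preceq Q$.

Consider the two positive semidefinite block matrices
\[
    \begin{pmatrix} a \\ b^* \end{pmatrix}\begin{pmatrix} a \\ b^* \end{pmatrix}^{\!*} = \begin{pmatrix} aa^* & ab \\ b^*a^* & b^*b \end{pmatrix}, \qquad
    \begin{pmatrix} a^* \\ b \end{pmatrix}\begin{pmatrix} a^* \\ b \end{pmatrix}^{\!*} = \begin{pmatrix} a^*a & a^*b^* \\ ba & bb^* \end{pmatrix}.
\]
Apply $\Lambda$ to every block. Since $a$ and $b$ belong to different players we have $ba = ab$, and so
\[
    \begin{pmatrix} P & X \\ X^* & Q \end{pmatrix} \succeq 0, \qquad \begin{pmatrix} P & X^* \\ X & Q \end{pmatrix} \succeq 0.
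\]
Averaging these and applying Lemma~\ref{lem:mean}, we get $\frac12(X+X^*) \preceq (PQ)^{1/2}$. Therefore
\[
    \la f,g\ra_u = \Tr[\xi\,\tfrac12(X+X^*)] \leq \Tr[\xi\,(PQ)^{1/2}] \leq \Tr[\xi\, PQ]^{1/2}.
\]
Finally, $PQ = \Gamma_0(f^*f, g^*g)$.
\end{proof}

Lemma~\ref{lem:CS} is a forward inequality. But it allows an arbitrary auxiliary state, so we may move any subset of the coordinates into that state. This turns it into a reverse inequality.

\begin{proposition} \label{prop:disc}
Let $f$ and $g$ be normal, let $0 \leq r < 1$, and let $s \in \C$ satisfy $|s - r| \leq 1-r$. Then
\[
    |\la f,g\ra_s| \leq \la f^*f, g^*g\ra_r^{1/2}.
\]
\end{proposition}
\begin{proof}
Write $s = r + (1-r)u$ with $|u| \leq 1$. Then
\[
    \omega_s = r\,\omega + (1-r)\,\omega_u, \qquad \omega_r = r\,\omega + (1-r)\,\omega_0.
\]
Let $J \subseteq [n]$ contain each coordinate independently with probability~$r$. Expanding the tensor powers,
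\[
    \omega_s^{\otimes n} = \E_J\bigl[\omega^{\otimes J} \otimes \omega_u^{\otimes [n]\setminus J}\bigr], \qquad
    \omega_r^{\otimes n} = \E_J\bigl[\omega^{\otimes J} \otimes \omega_0^{\otimes [n]\setminus J}\bigr].
\]
For fixed $J$, regard $A^{\otimes J} \otimes A'$ and $B^{\otimes J} \otimes B'$ as the auxiliary spaces, with auxiliary state $\omega^{\otimes J} \otimes \xi$. Denote the resulting forms on the remaining $n - |J|$ coordinates by $\la\cdot,\cdot\ra^J$. Lemma~\ref{lem:CS} and Jensen's inequality give
\[
    |\la f,g\ra_s| = \Bigl|\E_J \la f,g\ra^J_u\Bigr| \leq \E_J\Bigl[\bigl(\la f^*f,g^*g\ra^J_0\bigr)^{1/2}\Bigr] \leq \Bigl(\E_J\la f^*f,g^*g\ra^J_0\Bigr)^{1/2} = \la f^*f,g^*g\ra_r^{1/2}. \qedhere
\]
\end{proof}

For $r \leq 1/2$ we may take $s = 0$, $f = F^{1/2}$, and $g = G^{1/2}$. This already gives $p(r) \geq p(0)^2$.

\section{The reverse hypercontractive inequality} \label{sec:main}

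We now state our main theorem in full. It compares two correlations $s$ and $\rho$, using the exponent
\[
    q(s,\rho) = \min\Bigl\{\frac12,\ \frac{1-\rho}{1-s}\Bigr\} \qquad (\text{with } q(1,\rho) = \tfrac12).
\]

\begin{theorem} \label{thm:main}
Let $\omega$ be any source. Let $0 \leq \rho < 1$ and $-1 \leq s \leq 1$ be such that $\omega_s$ is a state, and assume that $s \geq 0$ or $\rho \geq \frac12$. Let $0 < q \leq q(s,\rho)$. Then for all $n$, all auxiliary spaces, and all $F, G \succeq 0$,
\[
    \Gamma_s(F^q,G^q) \preceq \Gamma_\rho(F,G)^q.
\]
\end{theorem}

The heart of the matter is the following numerical version.

\begin{proposition} \label{prop:state}
Under the hypotheses of Theorem~\ref{thm:main}, every auxiliary state $\xi$ satisfies
\[
    \la F^q,G^q\ra_s \leq \la F,G\ra_\rho^{\,q}.
\]
\end{proposition}

We postpone its proof and first deduce the theorem. The tool is the tensor power method with spectral decomposition, as used in~\cite{Hay02,SBT17}.

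\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y = \Gamma_s(F^q,G^q)$ and $K = \Gamma_\rho(F,G)$. Both are positive semidefinite, on a space of dimension~$D$, say. Apply Proposition~\ref{prop:state} to $F^{\otimes k}$ and $G^{\otimes k}$, with $nk$ coordinates and auxiliary spaces $A'^{\otimes k}$ and $B'^{\otimes k}$. It shows that every unit vector $\phi$ satisfies
\[
    \la\phi|Y^{\otimes k}|\phi\ra \leq \la\phi|K^{\otimes k}|\phi\ra^q.
\]
Fix a unit vector $\psi \in A' \otimes B'$. The matrix $K^{\otimes k}$ has at most $(k+1)^D$ distinct eigenvalues~$\lambda_j$. Write $\psi^{\otimes k} = \sum_j \phi_j$ with $\phi_j$ in the $\lambda_j$-eigenspace. By Cauchy--Schwarz and the last display,
\[
    \la\psi|Y|\psi\ra^k \leq (k+1)^D\sum_j \la\phi_j|Y^{\otimes k}|\phi_j\ra \leq (k+1)^D\sum_j \|\phi_j\|^2\lambda_j^q = (k+1)^D\la\psi|K^q|\psi\ra^k.
\]
Take $k$th roots and let $k \to \infty$.
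\end{proof}

If $0 \preceq F, G \preceq I$, then $F \otimes G \preceq F^q \otimes G^q$. In this case Proposition~\ref{prop:state} gives
\begin{equation} \label{eqn:effects}
    \la F,G\ra_s \leq \la F,G\ra_\rho^{\,q(s,\rho)}.
\end{equation}
The inequalities in Theorems~\ref{thm:players} and~\ref{thm:loewner} are the case $s = 0$ of~\eqref{eqn:effects} and of Theorem~\ref{thm:main}, for the cube source. Negative $\rho$ is handled by replacing $G(y)$ with $G(-y)$.

We can also compare two different sources. The following applies, for instance, whenever $\nu$ is a distribution of full support or a state of full rank.

\begin{corollary} \label{cor:sources}
Let $\mu$ and $\nu$ be states on $A \otimes B$ with the same marginals, and suppose $\nu \succeq \lambda\,\nu_A \otimes \nu_B$ with $0 < \lambda < 1$. Then for all $n$, all $\xi$, and all $0 \preceq F,G \preceq I$,
\[
    \Tr[(\mu^{\otimes n} \otimes \xi)(F \otimes G)] \leq \Tr[(\nu^{\otimes n} \otimes \xi)(F \otimes G)]^{\min\{1/4,\ \lambda/2\}}.
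\]
\end{corollary}
\begin{proof}
Apply~\eqref{eqn:effects} twice. First use the source $\mu$, with $s = 1$ and $\rho = 0$. Then use the source $\omega = (\nu - \lambda\,\nu_A \otimes \nu_B)/(1-\lambda)$, with $s = 0$ and $\rho = 1-\lambda$; it has the same marginals, and $\omega_\rho = \nu$.
\end{proof}

\subsection{Interpolating between the discs}

Here we prove Proposition~\ref{prop:state}. We let the power of $F$ and $G$ vary analytically together with the correlation, in the manner of Stein's interpolation theorem~\cite{Ste56}.

\begin{proof}[Proof of Proposition~\ref{prop:state}]
We make two reductions. By continuity we may assume that $F$ and $G$ are positive definite. Also, $\la F^q,G^q\ra_s$ is the $q$th moment of the positive operator $F \otimes G$ in the state $\omega_s^{\otimes n} \otimes \xi$. So $\la F^q,G^q\ra_s^{1/q}$ is nondecreasing in~$q$, and we may assume $q = q(s,\rho)$.

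\paragraph{Case 1:} $s \geq 2\rho - 1$. Then $q = \frac12$ and $|s - \rho| \leq 1-\rho$. Apply Proposition~\ref{prop:disc} with $r = \rho$, $f = F^{1/2}$, and $g = G^{1/2}$.

\paragraph{Case 2:} $s < 2\rho - 1$. Then $q = \frac{1-\rho}{1-s}$, and the hypothesis forces $\rho \geq \frac12$. Put $b = \frac{1}{1-\rho} \geq 2$, and define the holomorphic function
\[
    h(z) = \bigl\la F^{z/(2b)},\ G^{z/(2b)}\bigr\ra_{1-2/z}, \qquad \Re z > 0.
\]
Note that $h(2b) = \la F,G\ra_\rho$, and that $h(2) = \la F^{1/b},G^{1/b}\ra_0 > 0$. We claim that
\begin{equation} \label{eqn:line}
    |h(z)| \leq h(2c)^{1/2} \qquad \text{whenever } \Re z = c \geq 1.
\end{equation}
To see this, put $r = 1 - 1/c$. On the line $\Re z = c$ we have $|z - 2c| = |z|$, so
\[
    \Bigl|\Bigl(1 - \frac2z\Bigr) - r\Bigr| = \frac{|z-2c|}{c\,|z|} = \frac1c = 1-r.
\]
The operator $f = F^{z/(2b)}$ is normal and satisfies $f^*f = F^{c/b}$, and similarly for~$G$. Proposition~\ref{prop:disc} therefore gives $|h(z)| \leq \la F^{c/b},G^{c/b}\ra_{1-1/c}^{1/2}$, which is~\eqref{eqn:line}.

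By~\eqref{eqn:line}, $h$ is bounded on the strip $1 \leq \Re z \leq b$. Moreover it is at most $h(2)^{1/2}$ in modulus on the left edge, and at most $h(2b)^{1/2}$ on the right edge. By Fact~\ref{fact:lines},
\begin{equation} \label{eqn:interpolate}
    |h(z)| \leq h(2)^{(1-\theta)/2}\,h(2b)^{\theta/2} \qquad \text{for } z = (1-\theta) + \theta b,\quad 0 \leq \theta \leq 1.
\end{equation}
The point $z = 2$ itself lies in the strip, at $\theta = \frac{1}{b-1}$. There~\eqref{eqn:interpolate} rearranges to $h(2)^{1+\theta} \leq h(2b)^{\theta}$; that is,
\[
    h(2) \leq h(2b)^{1/b}.
\]
Substituting this back into~\eqref{eqn:interpolate} gives
\[
    |h(z)| \leq h(2b)^{z/(2b)} \qquad \text{for all real } z \in [1,b].
\]
Finally take $z = \frac{2}{1-s}$, which lies in $[1,b]$ because $-1 \leq s < 2\rho-1$. Then $1 - 2/z = s$ and $z/(2b) = q$, so the last display is the desired inequality.
\end{proof}

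\subsection{Optimality of the exponent}

\begin{proposition} \label{prop:optimal}
Let $0 \leq \rho < 1$, let $-1 \leq s \leq 1$ with $s \neq \rho$, and let $q > q(s,\rho)$. Then there are entangled strategies, with every $F(x)$ and $G(y)$ a projection, for which $p(s)/p(\rho)^q$ is arbitrarily large.
\end{proposition}
\begin{proof}
Suppose first that $s < 1$ and $q > \frac{1-\rho}{1-s}$. We use the classical example of opposite Hamming balls~\cite{MOR06}. Alice accepts if $\sum_i x_i \geq t\sqrt n$, and Bob accepts if $\sum_i y_i \leq -t\sqrt n$. By the central limit theorem and Fact~\ref{fact:gauss}, for $r \in \{s,\rho\}$ the limit of $p(r)$ as $n \to \infty$ is $\exp(-(1+o(1))\frac{t^2}{1-r})$. The ratio therefore tends to infinity with~$t$.

Otherwise $q > \frac12$. Let the players share the maximally entangled vector $\frac{1}{\sqrt{n+1}}\sum_i |i\ra|i\ra$, and let $F(x)$ and $G(y)$ project onto the vectors $v_x$ and $w_y$ of~\eqref{eqn:vectors}. Both accept with probability $\la v_x,w_y\ra^2/(n+1)$. By~\eqref{eqn:dip} we have $p(s) = \Theta(n^{-1})$ and $p(\rho) = \Theta(n^{-2})$, so the ratio is $\Theta(n^{2q-1})$.
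\end{proof}

Taking $s = 0$ completes the proof of Theorem~\ref{thm:players}. It also completes the proof of Theorem~\ref{thm:loewner}. Indeed, if $q > 1-|\rho|$ then the first example violates the inequality with $1 \times 1$ matrices. If $\frac12 < q \leq 1$, then the Loewner inequality would imply $p(0) \leq p(\rho)^q$ for projections, by concavity of $t \mapsto t^q$; the second example rules this out.

\section{The applications}

\subsection{The depolarizing semigroup}

We use the following theorem of Mosonyi and Ogawa~\cite{MO15}. For $\alpha > 1$, a state $\Sigma$, and a positive definite~$\eta$,
\begin{equation} \label{eqn:MO}
    \widetilde D_\alpha(\Sigma\|\eta) = \lim_{k \to \infty}\ \frac1k\ \max\ \frac{1}{\alpha-1}\log\sum_j P_j^\alpha Q_j^{1-\alpha}.
\end{equation}
The maximum is over orthonormal bases $(e_j)$, with $P_j = \la e_j|\Sigma^{\otimes k}|e_j\ra$ and $Q_j = \la e_j|\eta^{\otimes k}|e_j\ra$.

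\begin{proof}[Proof of Theorem~\ref{thm:depolarizing}]
Work in a basis where $\sigma = \mathrm{diag}(\sigma_1,\dots,\sigma_d)$. Let $\omega$ be the pure state with vector $\sum_i \sqrt{\sigma_i}\,|i\ra|i\ra$, and take trivial auxiliary spaces. Both marginals of $\omega$ equal~$\sigma$, so $T_\rho = \Phi_\rho^{\otimes n}$. Also $\Gamma_1(F^{\mathsf T},H) = \Tr[\Sigma^{1/2}F\Sigma^{1/2}H]$ for any~$H$. By~\eqref{eqn:move-noise}, the left side of~\eqref{eqn:kms} is $\Gamma_\rho(F^{\mathsf T},G)$. On the other hand $\Gamma_0((F^{\mathsf T})^q,G^q) = \Tr[\Sigma F^q]\Tr[\Sigma G^q]$. Thus~\eqref{eqn:kms} is Theorem~\ref{thm:main} with $s = 0$.

For~\eqref{eqn:renyi}, put $q = 1-\rho$, $\alpha = 1/\rho$, $m = \Tr[\Sigma G^q]^{1/q}$, and $\eta = \Sigma^{1/2}\Phi_\rho^{\otimes n}(G)\Sigma^{1/2}$. The matrix $\eta$ is positive definite, since $\Phi_\rho^{\otimes n}(G) \succeq (1-\rho)^n\Tr[\Sigma G]\,I$. Fix $k$ and a basis as in~\eqref{eqn:MO}, and let $Z = \sum_j P_j^\alpha Q_j^{1-\alpha}$. Define
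\[
    F = \sum_j (P_j/Q_j)^{\alpha}\,|e_j\ra\la e_j|.
\]
Since $\alpha q = \alpha - 1$, both $\Tr[\eta^{\otimes k}F]$ and $\Tr[\Sigma^{\otimes k}F^q]$ equal~$Z$. So~\eqref{eqn:kms}, applied on $nk$ coordinates to $F$ and $G^{\otimes k}$, gives $Z \geq Z^{1/q}m^k$. As $\frac1q - 1 = \frac{1}{\alpha-1}$, this says $\frac{1}{\alpha-1}\log Z \leq -k\log m$. Now apply~\eqref{eqn:MO}.
\end{proof}

\subsection{Communication}

\begin{proof}[Proof of Theorem~\ref{thm:communication}]
We split the protocol according to its transcript, as in the partition bound of Laplante, Lerays, and Roland~\cite{LLR12}. There are at most $2^c$ transcripts~$t$. Once $t$ is fixed, each player applies a trace-nonincreasing completely positive map which depends only on his or her own input. So the probability that $t$ occurs and the protocol accepts is $\Tr[\xi(F_t(x) \otimes G_t(y))]$, for some $0 \preceq F_t(x), G_t(y) \preceq I$. Let $p_t(s)$ be its average over $s$-correlated strings, and write $C = C(\rho)$. By Theorem~\ref{thm:players} and H\"older's inequality,
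\[
    a \leq \sum_t p_t(0) \leq \sum_t p_t(\rho)^{1/C} \leq 2^{c(1-1/C)}\,\delta^{1/C}.
\]
This is the stated bound. Qubits can be teleported at a cost of two bits each.

Now let $\rho \leq \frac12$. Then $C = 2$, and the bound reads $c \geq \log_2(1/\delta) - 2\log_2(1/a)$. For a matching protocol we use remote state preparation by repeated trials (see~\cite{BHL05}). The players keep only $m = \lceil 1/\delta\rceil$ coordinates and form the vectors~\eqref{eqn:vectors} in dimension $m+1$. They share $m+1$ maximally entangled pairs of that local dimension. Alice tests her half of each pair with the projection onto~$v_x$. Each test succeeds with probability $\frac{1}{m+1}$, and on success Bob's half is in the state~$v_x$. She sends the index of the first success, or reports that there was none, using $\lceil\log_2(m+2)\rceil$ bits. Bob accepts if there was a success and the indicated half passes the projection onto~$w_y$.

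The acceptance probability is $\beta\la v_x,w_y\ra^2$, where $1 - 1/e \leq \beta \leq 1$. By~\eqref{eqn:dip}, its average is at least $\rho^2/4$ on independent strings and at most $1/m \leq \delta$ on $\rho$-correlated strings.
\end{proof}

Without entanglement, the same argument with~\eqref{eqn:classical} shows that $\frac{1-\rho}{\rho}\log_2(1/\delta) - O_\rho(1)$ bits are necessary. So entanglement does help in this task when $\rho < 1/2$.

\subsection{Coloring}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Let $F_j(x)$ and $G_j(y)$ be the measurement operators for color~$j$. Let $p_j(s)$ be the acceptance probability of the strategy $F_j(x)$, $G_j(-y)$ on $s$-correlated strings. Then $\kappa = \sum_j p_j(-1)$, and the probability to be bounded is $\sum_j p_j(\rho)$. Put $\ell = \frac{2}{1-\rho}$. By~\eqref{eqn:effects} with $s = -1$, and then convexity,
\[
    \sum_{j=1}^K p_j(\rho) \geq \sum_{j=1}^K p_j(-1)^{\ell} \geq K^{1-\ell}\kappa^{\ell}.
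\]
Since $1 - \ell = -\frac{1+\rho}{1-\rho}$, this is the lower bound.

For the upper bound we use the coloring of Frieze and Jerrum~\cite{FJ97}. Split the coordinates into $K$ nearly equal blocks, and color a string by the block with the largest sum. As $n \to \infty$, the normalized block sums converge to independent pairs $(Z_j,Z_j')$ of standard Gaussians with correlation~$-\rho$. Fix $0 < \epsilon < 1$ and let $t = \sqrt{2(1-\epsilon)\ln K}$. If the two colors agree, then either $Z_j, Z_j' \geq t$ for some~$j$, or else $\max_j Z_j < t$ or $\max_j Z_j' < t$. By Fact~\ref{fact:gauss} this has probability at most
\[
    K^{1-(1-\epsilon)\ell+o(1)} + 2\exp(-K^{\epsilon-o(1)}).
\]
Letting $\epsilon \to 0$ slowly completes the proof.
\end{proof}

\section{Conclusions}

Several questions remain. For the cube source we have found the best exponent relating $p(s)$ to $p(\rho)$, except when $0 < \rho < 1/2$ and $s < 2\rho - 1$ (and the mirror image of this range). There the exponent is at least $1/4$ by Corollary~\ref{cor:sources}, and at most $\frac{1-\rho}{1-s}$ by Proposition~\ref{prop:optimal}. If the upper bound is correct, then Theorem~\ref{thm:coloring} holds for all~$\rho$.

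Our inequalities use the same power $q$ for both functions, and their right-hand sides differ from the weighted norms of~\cite{BDR20}. In particular, we do not claim that Theorem~\ref{thm:depolarizing} can replace the inequality across zero in the strong converse arguments of that paper. It would be interesting to have a version with two different powers.

Finally, Lemma~\ref{lem:CS} uses the fact that there are only two players. What is the optimal exponent for three or more?

\end{document}
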